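\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title{Short proofs of Pasini's theorems on the twisted embeddings\\
of the point--hyperplane geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometry of point--hyperplane flags of $\PG(n,\FF)$ has a projective
embedding $\ve_\sigma$ for each automorphism $\sigma$ of $\FF$. Pasini proved
that a geometric hyperplane arises from two of these embeddings if and only if
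it is quasi-singular, and deduced that no two of them have a common cover. We
give short, independent proofs of both theorems, uniform in the field and in
$n\ge2$. The first polarizes one cubic identity. The second recovers $\sigma$
from one perspectivity between two lines.
\end{abstract}

\section{Introduction}

Let $\FF$ be a field, let $n\ge 2$ and put $V=\FF^{n+1}$. For non-zero $x\in V$
and $\xi\in V^*$, write $[x]$ and $[\xi]$ for the corresponding point and
hyperplane of $\PG(V)$. The geometry $\Gamma=A_{n,\{1,n\}}(\FF)$ has as its
point set $\cP$ the set of \emph{flags} $(p,H)$, where $p$ is a point and $H$ a
hyperplane of $\PG(V)$ with $p\in H$. A line of $\Gamma$ is obtained by fixing
$H$ and letting $p$ range over a line of $H$, or by fixing $p$ and letting $H$
range over a pencil of hyperplanes containing $p$. So two distinct flags are
collinear exactly when they share their point or their hyperplane.

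A \emph{geometric hyperplane} of $\Gamma$ is a proper subset of $\cP$ that
contains either one point or all points of each line. It is
\emph{quasi-singular} if it has the form
\[
\cH_{a,A}=\{(p,H)\in\cP : p\in A \text{ or } a\in H\}
\]
for a point $a$ and a hyperplane $A$ of $\PG(V)$, not necessarily incident.

An \emph{embedding} $\ve:\Gamma\to\Sigma$ is an injection of $\cP$ into a
projective space $\Sigma$ that maps lines onto lines and whose image spans
$\Sigma$. A geometric hyperplane $\cH$ \emph{arises from} $\ve$ if $\ve(\cH)$
spans a hyperplane $\Pi$ of $\Sigma$ and $\cH=\ve^{-1}(\Pi)$. An embedding $\ve$
\emph{covers} an embedding $\ve'$ if $\ve'=\phi\circ\ve$ for a morphism $\phi$
of projective spaces (recalled in Section~\ref{secB}). It is \emph{absolutely
universal} if it covers every embedding of $\Gamma$.

Each $\sigma\in\Aut(\FF)$ acts coordinatewise on $V$ and gives an embedding
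\[
\ve_\sigma:\Gamma\to\Sigma_\sigma,\qquad
([x],[\xi])\mapsto[x^\sigma\otimes\xi],
\]
where $\Sigma_\sigma$ is the span of the image in $\PG(V\otimes V^*)$. The
embedding $\ve_{\id}$ is the natural one. The others are due to Thas and Van
Maldeghem \cite{TVM} for $n=2$, and to De Schepper, Schillewaert and Van
Maldeghem \cite{DSSVM} in general. The main results of Pasini \cite{P} are the
following.\footnote{They are statements 1.6--1.9 of the arXiv text of \cite{P},
to which our comparisons refer.}

\begin{theorem}\label{A}
Let $\cH$ be a geometric hyperplane of $\Gamma$.
\begin{enumerate}
\item[\rm(1)] If $\cH$ is quasi-singular, then it arises from $\ve_\sigma$ for
every $\sigma\in\Aut(\FF)$.
\item[\rm(2)] If $\cH$ arises from $\ve_\sigma$ and from $\ve_\rho$ with
$\sigma\ne\rho$, then it is quasi-singular.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
If $\sigma\neq\rho$, then no embedding of $\Gamma$ covers both $\ve_\sigma$ and
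$\ve_\rho$.
\end{theorem}

\begin{corollary}
The embeddings $\ve_\sigma$ are pairwise non-isomorphic. If $|\Aut(\FF)|>1$,
then $\Gamma$ has no absolutely universal embedding.
\end{corollary}

\paragraph{Previous proofs.}
The only proofs of Theorems~\ref{A} and~\ref{B} that I know of are those in
\cite{P}. The later papers \cite{CG,CGP,P26} quote Theorem~\ref{A} or the
Corollary as known results. For $n=2$ and finite $\FF$, the Corollary already
follows from \cite{TVM}.

Pasini reduces Theorem~\ref{A}(2) to showing that a certain matrix has rank one.
For $n\ge3$ this takes three lemmas. For $n=2$ it takes an identity principle
for ``semi-polynomials'', a normal form for a pair of matrices, and four more
lemmas, with cases according to which entries vanish and whether $\rho=\id$.
His proof of Theorem~\ref{A}(1) uses the theorem of \cite{Phyp} on the
maximality of geometric hyperplanes. He derives Theorem~\ref{B} from
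Theorem~\ref{A}, using the maximality theorem, three further lemmas and Zorn's
lemma.

In \cite{P26} Pasini also reports joint work with Giuzzi that extends the
non-existence of an absolutely universal embedding to other geometries. I have
not seen that work and make no comparison with its method.

\paragraph{What is new.}
The theorems are Pasini's, and the contribution here is the proofs.
\begin{itemize}
\item The whole rank-one analysis is replaced by the Lemma of
Section~\ref{secL}. Its proof uses no coordinates and has no cases for $n$,
$\FF$ or $\rho$.
\item Theorem~\ref{B} is proved directly from the definitions, by drawing three
lines in a plane. The proof uses neither Theorem~\ref{A} nor geometric
hyperplanes, and it does not need the fundamental theorem of projective
geometry.
\end{itemize}
No result of \cite{P} or \cite{Phyp} is assumed. We keep, and reprove, Pasini's
translation of Theorem~\ref{A} into linear algebra. For Theorem~\ref{A}(1) we
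use the standard device of showing that the complement of a hyperplane is
connected (compare \cite[Lemma 4.1.1]{S} and \cite{Phyp}). The way we separate
automorphisms in the Lemma comes from the usual proof of Dedekind's lemma on
independence of characters. The proof of Theorem~\ref{B} is in the spirit of the
known fact that an embedding of a product of projective spaces can differ from
the Segre embedding by a twist of one factor; see Zanella \cite{Z}.

\section{A lemma on semilinear maps}\label{secL}

A map $f$ between $\FF$-vector spaces is \emph{$\sigma$-semilinear} if it is
additive and $f(tx)=t^\sigma f(x)$ for all $t\in\FF$ and all $x$. Its
\emph{rank} is the dimension of its image. We use two elementary facts.
\begin{itemize}
\item[(a)] A vector space is not the union of two proper subspaces.
\item[(b)] A map $f$ that is semilinear for two different automorphisms
$\sigma,\rho$ is zero, because $(t^\sigma-t^\rho)f(x)=0$ for all $t$ and $x$.
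\end{itemize}

\begin{lemma}
Let $f:V\to V$ be $\sigma$-semilinear and $g:V\to V$ be $\rho$-semilinear, where
$\sigma\notin\{\id,\rho\}$. If $fx\in\langle x,gx\rangle$ for all $x\in V$, then
$f$ has rank at most one.
\end{lemma}

\begin{proof}
\emph{Step 1: polarize.} By hypothesis, $C(x)=fx\wedge x\wedge gx$ is zero in
$\bigwedge^3V$ for every $x$. Expand
\[
C(x+y+z)-C(x+y)-C(x+z)-C(y+z)+C(x)+C(y)+C(z)=0
\]
by additivity. Only the six terms involving all of $x,y,z$ survive. For fixed
$y$ and $z$, they give $S(x)+L(x)+R(x)=0$, where
\begin{align*}
S(x)&=fx\wedge y\wedge gz+fx\wedge z\wedge gy &&\text{is $\sigma$-semilinear},\\
L(x)&=fy\wedge x\wedge gz+fz\wedge x\wedge gy &&\text{is linear},\\
R(x)&=fy\wedge z\wedge gx+fz\wedge y\wedge gx &&\text{is $\rho$-semilinear}.
\end{align*}
Choose $t$ with $t^\sigma\ne t$. The relation at $tx$, minus $t$ times the
relation at $x$, reads $(t^\sigma-t)S(x)+(t^\rho-t)R(x)=0$. So $S$ is a scalar
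multiple of $R$ and is therefore also $\rho$-semilinear. By (b), $S=0$. That is,
\begin{equation}\label{key}
u\wedge y\wedge gz+u\wedge z\wedge gy=0
\qquad\text{for all } u\in f(V) \text{ and } y,z\in V.
\end{equation}

\emph{Step 2: contract.} Suppose that $f(V)$ contains independent vectors
$u_1,u_2$. Since $\dim V\ge3$, there is a non-zero $\xi\in V^*$ whose kernel $K$
contains both. We claim that $fy\in\langle y\rangle$ for every $y\in K$.

By (a), we can choose $z$ outside both $K$ and $\langle y,gy\rangle$. Apply the
linear map
\[
\textstyle\bigwedge^3V\to\bigwedge^2V,\qquad
a\wedge b\wedge c\mapsto\xi(a)\,b\wedge c-\xi(b)\,a\wedge c+\xi(c)\,a\wedge b
\]
to \eqref{key} with $u=u_i$. As $\xi(u_i)=\xi(y)=0$, we get $u_i\wedge w=0$,
where
\[
w=\xi(gz)\,y-\xi(z)\,gy+\xi(gy)\,z .
\]
Hence $w\in\langle u_1\rangle\cap\langle u_2\rangle=0$. Since
$z\notin\langle y,gy\rangle$, the coefficient $\xi(gy)$ is zero. Since
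$\xi(z)\neq0$, it follows that $gy\in\langle y\rangle$. Thus
$fy\in\langle y,gy\rangle=\langle y\rangle$, as claimed.

\emph{Step 3: conclude.} Write $fy=\lambda_y y$ for non-zero $y\in K$. For
independent $y,y'\in K$, additivity gives
$\lambda_y=\lambda_{y+y'}=\lambda_{y'}$. As $\dim K\ge2$, two proportional
vectors can be compared through a third, so $\lambda_y$ is constant. Thus $f|_K$
is linear as well as $\sigma$-semilinear, and $f|_K=0$ by (b). But $K$ has
codimension one, so $\dim f(V)\le 1$. This contradicts the choice of $u_1,u_2$.
\end{proof}

\section{Proof of Theorem~\ref{A}}

For a semilinear map $f:V\to V$ put
\[
\cH(f)=\{([x],[\xi])\in\cP:\xi(fx)=0\}.
\]
The linear functionals on $V\otimes V^*$ are given by
$x\otimes\xi\mapsto\xi(Nx)$, and the $\sigma$-semilinear maps $V\to V$ by
$x\mapsto Nx^\sigma$, where in both cases $N$ ranges over the square matrices of
order $n+1$. Hence \emph{the $\ve_\sigma$-preimages of the hyperplanes of
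$\Sigma_\sigma$ are exactly the sets $\cH(f)\ne\cP$ with $f$
$\sigma$-semilinear.}

The $\sigma$-semilinear maps of rank one are the maps $fx=\alpha(x)^\sigma v$
with $0\ne\alpha\in V^*$ and $0\neq v\in V$. For such a map
$\xi(fx)=\alpha(x)^\sigma\xi(v)$, so
\begin{equation}\label{rankone}
\cH(f)=\cH_{[v],[\alpha]}.
\end{equation}

\begin{proof}[Proof of part \textup{(2)}]
By symmetry we may assume $\sigma\ne\id$. Write $\cH=\cH(f)=\cH(g)$, where $f$
is $\sigma$-semilinear and $g$ is $\rho$-semilinear. For each $x\in V$, every
functional that vanishes on $x$ and $gx$ then vanishes on $fx$. So
$fx\in\langle x,gx\rangle$. Also $f\neq0$, since $\cH\ne\cP$. By the Lemma $f$
has rank one, and by \eqref{rankone} $\cH$ is quasi-singular.
\end{proof}

\begin{proof}[Proof of part \textup{(1)}]
Let $\cH=\cH_{a,A}$. By \eqref{rankone}, $\cH=\ve_\sigma^{-1}(\Pi)$ for a
hyperplane $\Pi$ of $\Sigma_\sigma$. It remains to show that $\ve_\sigma(\cH)$
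spans $\Pi$.

We first check that the complement
$\cC=\{(p,H)\in\cP: p\notin A,\ a\notin H\}$ is connected under collinearity.
Take $(p,H),(q,H')\in\cC$, and note that $p,q\neq a$. If
$a\notin\langle p,q\rangle$, choose a hyperplane $J$ containing $p$ and $q$ but
not $a$. Then
\[
(p,H),\quad (p,J),\quad (q,J),\quad (q,H')
\]
is a path in $\cC$, possibly with repetitions. If $a\in\langle p,q\rangle$, use
(a) to choose a point $r$ outside $A\cup\langle p,q\rangle$, and choose a
hyperplane $J$ containing $r$ but not $a$. Then $(r,J)\in\cC$, and $a$ lies on
neither of the lines $pr$, $qr$. So the first case joins both flags to $(r,J)$.

Now fix $F\in\cC$, and let $U$ be the span of $\ve_\sigma(\cH)$ and
$\ve_\sigma(F)$. The line through two collinear flags of $\cC$ contains a flag
of $\cH$. So if $U$ contains the image of one of the two, it contains the image
of the other. By connectedness $U$ contains $\ve_\sigma(\cC)$, and hence
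$U=\Sigma_\sigma$. Therefore the span of $\ve_\sigma(\cH)$ has codimension at
most one. It lies in $\Pi$, so it equals $\Pi$.
\end{proof}

\section{Proof of Theorem~\ref{B}}\label{secB}

A morphism $\phi$ of projective spaces \cite[Definition 6.2.1]{FF} is a map
defined outside a subspace, called its kernel, and subject to two axioms. For
distinct points $p,q$ outside the kernel:
\begin{itemize}
\item if the line $pq$ meets the kernel, then $\phi(p)=\phi(q)$;
\item every point of $pq$ outside the kernel is mapped into
$\langle\phi(p),\phi(q)\rangle$.
\end{itemize}
For example, every semilinear map induces a morphism. We use only the following
immediate consequence of the axioms.
\begin{itemize}
\item[(M)] If $\phi(p)$ and $\phi(q)$ are defined and distinct, then $\phi$ is
defined on the whole line $pq$ and maps it into the line $\phi(p)\phi(q)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{B}]
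Let $\ve$ be any embedding of $\Gamma$. We construct from $\ve$ alone a map
$\tau:\FF\to\FF$, and show that $\tau=\sigma$ whenever $\ve$ covers
$\ve_\sigma$. This proves the theorem.

Let $e_0,\dots,e_n$ be the standard basis of $V$, and $\eta_0,\dots,\eta_n$ its
dual basis. Consider the flags
\[
O=([e_0],[\eta_2]),\qquad P_s=([e_1+se_0],[\eta_2]),\qquad
Q_t=([e_0],[\eta_1+t\eta_2])\qquad(s,t\in\FF).
\]
The sets $\ell=\{O\}\cup\{P_s:s\in\FF\}$ and $m=\{O\}\cup\{Q_t:t\in\FF\}$ are
two lines of $\Gamma$ meeting in $O$. Identify flags with their images under
$\ve$, so that $\ell$ and $m$ span a projective plane. In this plane the lines
$P_0Q_0$ and $P_1Q_1$ meet $\ell$ in different points and meet $m$ in different
points. So they intersect in a point $c$ outside $\ell\cup m$. Projection from
$c$ is a bijection $\ell\to m$ fixing $O$. Write it as
$P_s\mapsto Q_{\tau(s)}$. This defines $\tau$.

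Suppose that $\ve_\sigma=\phi\circ\ve$. In terms of the independent tensors
$u=e_1\otimes\eta_2$, $v=e_0\otimes\eta_1$ and $w=e_0\otimes\eta_2$, we have
\[
\phi(P_s)=[u+s^\sigma w],\qquad \phi(Q_t)=[v+tw].
\]
The point $c$ lies on the lines $P_0Q_0$, $P_1Q_1$ and $P_sQ_{\tau(s)}$. By (M),
the point $\phi(c)$ is defined and lies on the lines
\[
\langle u,\,v\rangle,\qquad \langle u+w,\,v+w\rangle,\qquad
\langle u+s^\sigma w,\,v+\tau(s)w\rangle .
\]
The first two meet only in $[u-v]$. The third contains $[u-v]$ only if
$\tau(s)=s^\sigma$. As $s$ was arbitrary, $\tau=\sigma$.
\end{proof}

The Corollary follows at once. If $\ve_\sigma\cong\ve_\rho$, then $\ve_\sigma$
covers both of them, so $\sigma=\rho$. An absolutely universal embedding would
cover every $\ve_\sigma$, which is impossible when $|\Aut(\FF)|>1$.

\begin{thebibliography}{99}

\bibitem{CG} I. Cardinali and L. Giuzzi, Linear codes arising from the
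point-hyperplane geometry -- Part II: the twisted embedding, arXiv:2507.16694.

\bibitem{CGP} I. Cardinali, L. Giuzzi and A. Pasini, The relatively universal
cover of the natural embedding of the long root geometry for the group
$\mathrm{SL}(n+1,\mathbb{K})$, \emph{Algebraic Combinatorics} \textbf{9} (2026),
231--259.

\bibitem{DSSVM} A. De Schepper, J. Schillewaert and H. Van Maldeghem, On the
generating rank and embedding rank of the hexagonic Lie incidence geometries, as
cited in \cite{P}.

\bibitem{FF} C.-A. Faure and A. Fr\"olicher, \emph{Modern Projective Geometry},
Kluwer, Dordrecht, 2000.

\bibitem{P} A. Pasini, Embeddings and hyperplanes of the Lie geometry
$A_{n,\{1,n\}}(\FF)$, \emph{Combinatorial Theory}, doi:10.5070/C64264233;
arXiv:2306.17079.

\bibitem{Phyp} A. Pasini, Geometric hyperplanes of the Lie geometry
$A_{n,\{1,n\}}(\FF)$, arXiv:2306.03947.

\bibitem{P26} A. Pasini, Absolutely universal projective embeddings of long-root
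geometries of orthogonal type, arXiv:2610.33384.

\bibitem{S} E. E. Shult, \emph{Points and Lines}, Springer, Berlin, 2011.

\bibitem{TVM} J. A. Thas and H. Van Maldeghem, Classification of embeddings of
the flag geometries of projective planes in finite projective spaces, Parts
1--3, \emph{J. Combin. Theory Ser. A} \textbf{90} (2000), 159--172, 241--256,
173--196.

\bibitem{Z} C. Zanella, Universal properties of the Corrado Segre embedding,
\emph{Bull. Belg. Math. Soc. Simon Stevin} \textbf{3} (1996), 65--79.

\end{thebibliography}
\end{document}
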